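\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\U{\mathbf U}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\ka{\varkappa}
\def\curl{\operatorname{curl}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Dimension of random attractors]{Finite- and infinite-dimensional random attractors for Navier--Stokes and wave equations with sign changing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Navier--Stokes equations on the torus with a random Ekman friction which is positive on average. The random attractor is shown to have finite fractal dimension if the absorbing radius has a finite moment of some order greater than one. If the first moment is infinite, then for suitable arbitrarily small smooth forces, and a friction which is arbitrarily close to a constant in space, the attractor contains balls of every dimension. This gives the exact threshold for Bernoulli friction and for linear multiplicative white noise. In particular, one scalar Brownian motion can turn a one-point attractor into an infinite-dimensional one. Chang, Li, Sun and Zelik conjectured that an infinite first moment has the same effect on the wave equation with the nonlinearity $u|u|^p$. We prove that for this equation a moment of order $p/(4-p)$ implies finite dimension, which disproves their conjecture, as stated, for every $0<p<2$.
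\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The main object of this paper is the Navier--Stokes system with Ekman friction
\begin{equation}\label{0.ns}
\Dt u+(u,\nabla)u+\nabla\mathsf p+\big(\gamma(t)+\nu\rho(x)\big)u=\nu\Delta u+g(x),\qquad \operatorname{div}u=0,
\end{equation}
on $\T^2=(\R/2\pi\mathbb Z)^2$. Here $\nu>0$ is the viscosity, $g$ is a smooth divergence free force and $\rho$ is a smooth function. The only random term is the scalar stationary process $\gamma(t)$, which has positive mean but may change sign. We have two examples in mind.

(B) \emph{The Bernoulli process.} On consecutive unit intervals, $\gamma$ takes independently the values $a>0$ and $-b<0$ with probabilities $q$ and $1-q$, where $0<q<1$ and $aq>b(1-q)$.

(W) \emph{White noise.} Here $\gamma=\gamma_0-\sigma\dot W$, where $\gamma_0>0$ and $W$ is a real Brownian motion. Then \eqref{0.ns} is the damped and driven Navier--Stokes system with the Stratonovich noise $\sigma u\circ dW$.

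If $\gamma$ is a positive constant, the classical theory gives a global attractor of finite fractal dimension, see \cite{BV,Temam}. Lower bounds for this dimension come from unstable manifolds of equilibria, see \cite{BV} and the recent paper \cite{KISZ}. Random attractors for the 2D Navier--Stokes equations with additive or linear multiplicative noise go back to \cite{CF}. General criteria for a random attractor to be finite-dimensional were obtained in \cite{CF1,Deb,LR,ShZ}. They require certain functions of the size of the attractor to be integrable. This is a real restriction in the examples (B) and (W), where the absorbing radius has a power tail.

Chang, Li, Sun and Zelik \cite{CLSZ} asked whether such conditions reflect the actual dynamics: can a random perturbation give infinitely many degrees of freedom to a dissipative system which has finitely many? They conjectured that this happens for a wave equation with the damping (B) once the absorbing radius has infinite mean. They also verified the effect for an explicitly solvable infinite system of ODEs, see also \cite[Section 6]{Zel}. We have not found in the literature an example of it among the equations of fluid mechanics.

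We show that the effect occurs for \eqref{0.ns} and that the first moment is the critical one. To cover both examples, we state the assumptions in terms of $\Gamma(t)=\int_0^t\gamma(s)\,ds$. Let $\theta_t$ be a measurable ergodic measure preserving flow on a standard probability space $(\Omega,\mathcal F,\PP)$. Let $\Gamma$ be a process with continuous paths such that $\Gamma(t+s,\omega)=\Gamma(s,\omega)+\Gamma(t,\theta_s\omega)$ and
\begin{equation}\label{0.Gamma}
\bar\gamma:=\EE\,\Gamma(1)>0,\qquad \EE\, e^{m\Gamma^*}<\infty\ \text{ for all }m>0,\qquad \Gamma^*:=\max_{|t|\le1}|\Gamma(t)|.
\end{equation}
We call $\rho$ \emph{admissible} if $-\Delta+\rho\ge0$ in $L^2(\T^2)$. Then \eqref{0.ns} has a tempered random attractor $\A(\omega)$ in the space $H$ of square integrable divergence free vector fields. It lies in the ball of radius $\|g\|_{L^2}R(\omega)$, where
\begin{equation}\label{0.R}
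R(\omega):=\int_{-\infty}^0e^{\Gamma(s,\omega)}\,ds.
\end{equation}
With a smooth positive $2\pi$-periodic function $U=U(x_2)$ and an amplitude $\ka>0$ we associate the data
\begin{equation}\label{0.data}
\rho=U''/U,\qquad g=\ka\U,\qquad \U:=(U,0).
\end{equation}
This $\rho$ is admissible, because $\int(|\nabla\phi|^2+\rho\phi^2)\,dx=\int U^2|\nabla(\phi/U)|^2\,dx$. Our main result is the following.

\begin{theorem}\label{Th.main}
Let $\nu>0$ and let \eqref{0.Gamma} hold.

1) If $\EE R^{1+\eb}<\infty$ for some $\eb>0$, then for every admissible $\rho$ and every smooth $g$ there is a constant $d<\infty$ such that $\dim_f(\A(\omega),H)\le d$ almost surely.

2) Every $C^\infty$-neighbourhood of the constant $1$ contains a positive function $U$, independent of $\nu$ and $\Gamma$, with the following property. If $\EE R=\infty$, then for all $\ka>0$ outside a set of Hausdorff dimension zero the attractor of \eqref{0.ns}, \eqref{0.data} almost surely contains a homeomorphic copy of the closed $n$-dimensional ball for every $n$. In particular, its topological, Hausdorff and fractal dimensions are infinite.
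\end{theorem}

In our two examples there is no gap between these alternatives.

\begin{cor}\label{Cor.main}
Let $\nu>0$. The attractor of \eqref{0.ns} is almost surely finite-dimensional for every admissible $\rho$ and every smooth $g$ if and only if
$$
qe^{-a}+(1-q)e^{b}<1\ \text{ in case {\rm(B)}},\qquad \sigma^2<2\gamma_0\ \text{ in case {\rm(W)}}.
$$
\end{cor}

The amplitude $\ka$ may be arbitrarily small, and then the attractor without noise is a single point, see Remark \ref{Rem.point}. The additional degrees of freedom come from the Euler equations. Let $n(U)\le\infty$ be the number of eigenvalues with positive real part, counted with algebraic multiplicity, of the Euler equations linearized at $\U$.

\begin{theorem}\label{Th.euler}
Let $\nu>0$, let \eqref{0.Gamma} hold with $\EE R=\infty$, and let $U$ be any smooth positive periodic function. Then for all $\ka>0$ outside a set of Hausdorff dimension zero the attractor of \eqref{0.ns}, \eqref{0.data} almost surely contains a homeomorphic copy of the closed $n$-dimensional ball for every finite $n\le n(U)$.
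\end{theorem}

Thus no amount of viscosity suppresses an inviscid instability of $\U$. The difficulty in the proof is that the linearized flow is not log-integrable, so the multiplicative ergodic theorem does not apply to it. Moreover, its viscous and inviscid parts do not commute, so the growth gained while the solution is large might be lost later. We exclude this by using the subharmonicity of Lyapunov exponents in a complex parameter, an idea due to Herman \cite{Her} and Craig and Simon \cite{CS}. A different method for bounding Lyapunov exponents of parabolic equations from below, for Markov coefficients, is developed in \cite{HPRY}.

We next return to the equation of \cite{CLSZ},
\begin{equation}\label{0.wave}
\Dt^2u+\gamma(t)\Dt u-\Delta u+f(u)=g,\qquad u\big|_{\partial\mathcal O}=0,
\end{equation}
in a smooth bounded domain $\mathcal O\subset\R^3$. Here $g\in L^2(\mathcal O)$, $\gamma$ is the process (B), and $f\in C^1(\R)$ satisfies
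\begin{equation}\label{0.f}
f(u)=u|u|^p+f_0(u),\quad f_0(0)=0,\quad f_0'(u)=o(|u|^p)\ \text{ as }|u|\to\infty,
\end{equation}
with $0<p<4$. Put $c_p=\frac{2(p+2)}{p+4}$. It is proved in \cite{CLSZ} that a tempered random attractor exists if $aq>c_pb(1-q)$. In this case the equation
\begin{equation}\label{0.cramer}
qe^{-sa}+(1-q)e^{sc_pb}=1
\end{equation}
has a unique positive root $s_*$. The conjecture in \cite[Section 7]{CLSZ} states that, whenever $s_*<1$, the attractor is infinite-dimensional for some $f$ and $g$.

\begin{theorem}\label{Th.wave}
Let $0<p<4$, $aq>c_pb(1-q)$ and $s_*>\frac p{4-p}$. Then for every $f$ satisfying \eqref{0.f} and every $g\in L^2(\mathcal O)$ the fractal dimension of the random attractor of \eqref{0.wave} in $H^1_0\times L^2$ is almost surely bounded by a finite constant.
\end{theorem}

Multiplying $a$ and $b$ by the same constant divides $s_*$ by it. Hence for each $p<2$ the inequalities $\frac p{4-p}<s_*<1$ define a non-empty open set of parameters on which the conjecture fails.

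We make no claim about \eqref{0.wave} when $s_*\le\frac p{4-p}$. For \eqref{0.ns}, we do not know whether the attractor can be infinite-dimensional when $\rho$ is exactly constant, or whether exceptional amplitudes actually occur.

Section \ref{s1} collects standard facts, derives Corollary \ref{Cor.main} and explains the mechanism. The first part of Theorem \ref{Th.main} is proved in Section \ref{s2}. In Section \ref{s3} we construct a profile with $n(U)=\infty$. Section \ref{s4} contains the key estimate of a Lyapunov exponent. It is used in Section \ref{s5} to prove Theorem \ref{Th.euler} and the second part of Theorem \ref{Th.main}. The wave equation is treated in Section \ref{s6}.

\section{Preliminaries and heuristics}\label{s1}

\subsection{The random attractor}
The space $H$ includes the constant vector fields. Let $\Pi$ be the orthogonal projector of $L^2$ onto $H$, and put
$$
B(u,v):=\Pi(u,\nabla)v,\qquad Du:=-\Delta u+\Pi(\rho u).
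$$
By definition, $u$ solves \eqref{0.ns} if $v=e^{\Gamma(t)}u$ solves
\begin{equation}\label{1.v}
\Dt v+e^{-\Gamma}B(v,v)+\nu Dv=e^{\Gamma}g.
\end{equation}
In case (W) this is the Stratonovich solution. The coefficients of \eqref{1.v} are continuous in time, so the deterministic theory \cite{BV,Temam} applies for each $\omega$. It gives a continuous cocycle $\varphi(t,\omega)$ in $H$, whose trajectories are smooth in $x$ for $t>0$. For $T>0$ and $r<\infty$, the map $\varphi(T,\omega)$ takes any ball of $H$ to a bounded subset of $W^{1,r}$ and is Lipschitz from this ball to $H^1$. The corresponding bounds depend on $\omega$ only through $\max_{[0,T]}|\Gamma|$.

We write $R(t):=R(\theta_t\omega)=\int_{-\infty}^te^{\Gamma(s)-\Gamma(t)}\,ds$. By the Birkhoff theorem, $\Gamma(t)/t\to\bar\gamma$ as $|t|\to\infty$. Therefore $R(t)$ is almost surely finite, continuous and \emph{tempered}, that is, it grows more slowly than any exponential as $t\to-\infty$. Since $D\ge0$, the energy estimate for \eqref{1.v} gives
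$$
\|u(t)\|_{L^2}\le e^{\Gamma(s)-\Gamma(t)}\|u(s)\|_{L^2}+\|g\|_{L^2}R(t),\qquad s\le t.
$$
Together with the smoothing property, this yields in the usual way \cite{CF,CLSZ} a compact strictly invariant random set $\A(\omega)$ which pullback attracts all tempered random sets. Moreover,
\begin{equation}\label{1.ball}
\|u\|_{L^2}\le\|g\|_{L^2}R(\omega),\qquad u\in\A(\omega).
\end{equation}
The attraction property implies that, for a solution $u$ defined on $(-\infty,0]$,
\begin{equation}\label{1.crit}
\limsup_{t\to-\infty}\big(\|u(t)\|_{L^2}-\|g\|_{L^2}R(t)\big)\le0\quad\Longrightarrow\quad u(0)\in\A(\omega).
\end{equation}

\subsection{The two examples}
To make the process (B) stationary, we shift it by an independent phase which is uniform on $[0,1)$. The phase does not affect the conclusions about the Hausdorff and fractal dimensions, since the attractor at any time is a Lipschitz image of the attractor at any earlier time. Both examples satisfy \eqref{0.Gamma}. For fixed $m\ge1$ and all $s\le0$, we have respectively
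$$
\EE\, e^{m\Gamma(s)}\asymp\big(qe^{-ma}+(1-q)e^{mb}\big)^{|s|},\qquad
\EE\, e^{m\Gamma(s)}=e^{-m(\gamma_0-m\sigma^2/2)|s|}.
$$
If the condition of Corollary \ref{Cor.main} fails, then $\EE R=\infty$ by the Fubini theorem. If it holds, these expressions decay exponentially for some $m>1$, and $\EE R^m<\infty$ by the Minkowski inequality. Thus Corollary \ref{Cor.main} follows from Theorem \ref{Th.main}.

\subsection{The shear solution. Key observation}
For the data \eqref{0.data} we have $D\U=0$ and $B(\U,\U)=0$. Hence $\ka R(t)\U$ is an exact solution of \eqref{0.ns}. The substitution $u=\ka R(t)\U+e^{-\Gamma(t)}v$ gives
\begin{equation}\label{1.pert}
\Dt v+\nu Dv=\ka R(t)Lv-e^{-\Gamma(t)}B(v,v),\qquad Lv:=-B(\U,v)-B(v,\U).
\end{equation}
Here $L$ is the linearized Euler operator. Put $S(t,s):=\ka\int_s^tR(l)\,dl$. If $\EE R=\infty$, the Birkhoff theorem applied to the truncations of $R$ shows that almost surely
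\begin{equation}\label{1.super}
S(0,s)/|s|\to\infty\quad\text{as }s\to-\infty.
\end{equation}
Heuristically, over $[s,0]$ the operator $L$ acts for the time $S(0,s)$, and the dissipation only for the time $|s|$. So an eigenvalue $\lambda$ of $L$ with $\Re\lambda>0$ should produce the growth $\exp(\Re\lambda\,S(0,s)-O(|s|))$, however small $\Re\lambda$ is. This is not automatic. Most of the time $R(t)$ is moderate, and then $D$ can turn unstable directions of $L$ into stable ones. Sections \ref{s4} and \ref{s5} justify the prediction for non-exceptional $\ka$.

\begin{rem}\label{Rem.point}
Equation \eqref{1.pert} gives $\frac d{dt}\|v\|_{L^2}\le\frac12\ka\|U'\|_{L^\infty}R(t)\|v\|_{L^2}$. By the Birkhoff theorem, $\A(\omega)$ is therefore a single point if $\ka\|U'\|_{L^\infty}\EE R<2\bar\gamma$. In case (W) this condition reads $\sigma^2<2\gamma_0-\ka\|U'\|_{L^\infty}/\gamma_0$. For small $\ka$, the dimension thus passes from zero to infinity within a short interval of noise intensities.
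\end{rem}

\section{Finite-dimensionality}\label{s2}

We use a random version of the covering argument for quasi-stable systems, cf. \cite{CL,Deb,ShZ}. The point to note is that no integrability of the constant $K$ is required. Recall that $\theta_T$ is ergodic for all but countably many $T$, see \cite{PS}. We fix such a $T>0$.

\begin{lemma}\label{Lem.cover}
Let $\A(\omega)$ be compact subsets of a Banach space whose diameters are bounded by a tempered random variable, and let $\varphi_\omega$ map $\A(\omega)$ onto $\A(\theta_T\omega)$. Let $Z_1\subset Z_0$ be a compact embedding of Banach spaces. Assume that there are maps $\Psi_\omega:\A(\omega)\to Z_1$ and finite random variables $\Lambda,\delta,K$ such that, for $\xi,\xi'\in\A(\omega)$,
\begin{gather*}
\|\varphi_\omega\xi-\varphi_\omega\xi'\|\le e^{\Lambda}\|\xi-\xi'\|,\qquad
\|\Psi_\omega\xi-\Psi_\omega\xi'\|_{Z_1}\le K\|\xi-\xi'\|,\\
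\|\varphi_\omega\xi-\varphi_\omega\xi'\|\le e^{-\delta}\|\xi-\xi'\|+K\|\Psi_\omega\xi-\Psi_\omega\xi'\|_{Z_0}.
\end{gather*}
If $\Lambda,\delta\in L^1(\Omega)$ and $\EE\delta>0$, then $\dim_f\A(\omega)$ is almost surely bounded by a finite constant.
\end{lemma}

\begin{proof}
Let $\eb=\frac12\EE\delta$ and $G=\{K\le m,\ |\delta|\le m\}$. Define $\phi=\eb-\delta$ on $G$ and $\phi=\Lambda$ outside $G$. By dominated convergence we can fix $m$ so large that $\EE\phi<0$.

Let $V\subset\A(\omega)$ have diameter at most $r$. If $\omega\notin G$, then $\varphi_\omega V$ has diameter at most $e^{\phi}r$. If $\omega\in G$, then $\Psi_\omega V$ lies in a ball of $Z_1$ of radius $mr$. This ball is covered by $N$ sets of $Z_0$-diameter at most $(e^\eb-1)e^{-m}r/m$, where $N$ does not depend on $r$ or $\omega$. So in both cases $\varphi_\omega V$ is a union of at most $N$ sets of diameter at most $e^{\phi(\omega)}r$.

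Apply this $n$ times, starting from $\A(\theta_{-nT}\omega)$. By the Birkhoff theorem and temperedness, $\A(\omega)$ is covered by $N^n$ sets of diameter at most $\exp(n\EE\phi+o(n))$. Hence $\dim_f\A(\omega)\le\ln N/|\EE\phi|$.
\end{proof}

To reach the critical moment, we need a gradient bound which is linear in $R$.

\begin{prop}\label{Prop.vort}
For every $2<r<\infty$ there is a constant $C_r$ such that almost surely $\|u\|_{W^{1,r}}\le C_rR(\omega)$ for all $u\in\A(\omega)$.
\end{prop}

\begin{proof}
Let $u(t)\in\A(\theta_t\omega)$, $t\le0$, be a trajectory ending at the given point. Put $v=e^\Gamma u$ and $\zeta=\curl v$. Then
$$
\Dt\zeta+(u,\nabla)\zeta-\nu\Delta\zeta=-\nu\curl(\rho v)+e^\Gamma\curl g.
$$
We multiply by $|\zeta|^{r-2}\zeta$ and use $\|v\|_{W^{1,r}}\le C(\|\zeta\|_{L^r}+\|v\|_{L^2})$. With $Z=|\zeta|^{r/2-1}\zeta$, this gives
$$
\frac1r\frac d{dt}\|\zeta\|_{L^r}^r+c\|\nabla Z\|_{L^2}^2\le C\big(\|\zeta\|_{L^r}+\|v\|_{L^2}+e^\Gamma\big)\|\zeta\|_{L^r}^{r-1}.
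$$
For every $m$ there is $C_m$ such that
$$
m\|\zeta\|_{L^r}^r\le\|\nabla Z\|_{L^2}^2+C_m\|\zeta\|_{H^{-1}}\|\zeta\|^{r-1}_{L^r}.
$$
Indeed, otherwise there are $\zeta_j\to0$ in $H^{-1}$ with $\|\zeta_j\|_{L^r}=1$ and with $Z_j$ bounded in $H^1$. A subsequence of $Z_j$ converges in $L^2$, so the corresponding $\zeta_j$ converge in $L^r$, which is a contradiction. Taking $m$ large, we obtain
$$
\frac d{dt}\|\zeta\|_{L^r}+\|\zeta\|_{L^r}\le C\big(\|v\|_{L^2}+e^\Gamma\big).
$$
By \eqref{1.ball}, $\|v(t)\|_{L^2}\le\|g\|_{L^2}\int_{-\infty}^te^{\Gamma}\,ds\le\|g\|_{L^2}R(\omega)$ for $t\le0$. Therefore
$$
\|\zeta(0)\|_{L^r}\le e^{s+\Gamma(s)}\|\curl u(s)\|_{L^r}+CR(\omega),\qquad s\le0.
$$
By the smoothing property, the $W^{1,r}$-norm on $\A(\omega)$ is bounded by a finite random variable. By recurrence, the first term on the right then tends to zero along a sequence $s\to-\infty$.
\end{proof}

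\begin{proof}[Proof of Theorem \ref{Th.main}, part 1]
Fix $r>2$ with $r':=r/(r-1)\le1+\eb$. Let $u_1,u_2$ be trajectories on the attractor and $w=e^\Gamma(u_1-u_2)$. The Gagliardo--Nirenberg inequality gives
$$
\frac12\frac d{dt}\|w\|_{L^2}^2+\nu\|w\|_{H^1}^2\le C\|w\|^2_{L^2}+C\|\nabla u_1\|_{L^r}\|w\|_{L^2}^{2-2/r}\|w\|_{H^1}^{2/r}.
$$
By the Young inequality and Proposition \ref{Prop.vort}, the map $\varphi(T,\omega)$ is Lipschitz on $\A(\omega)$ with the constant $e^\Lambda$, where
$$
\Lambda=|\Gamma(T)|+C\int_0^T\big(1+R(t)^{r'}\big)\,dt\in L^1(\Omega).
$$
Lemma \ref{Lem.cover} applies with $\Psi_\omega=\varphi_\omega=\varphi(T,\omega)$, $Z_1=H^1$, $Z_0=L^2$ and $\delta=1$. The finite constant $K\ge1$ is supplied by the smoothing property.
\end{proof}

\section{Shear flows with infinitely many unstable modes}\label{s3}

Write $y=x_2$. For $k\in\mathbb N$, the field $\nabla^\perp(\phi(y)e^{ikx_1})$ is an eigenvector of $L$ with the eigenvalue $-ikc$ if $\phi\ne0$ is a periodic solution of the Rayleigh equation
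\begin{equation}\label{3.ray}
(U-c)(\phi''-k^2\phi)=U''\phi.
\end{equation}
We say that $U$ is \emph{unstable at $k$} if there is such a solution with $\Im c>0$. For fixed $k$, the operator $L$ acts on the vorticity as multiplication by $-ikU$ plus a compact operator, and it depends continuously on $U\in C^2$. Its spectrum in the right half-plane therefore consists of isolated eigenvalues, and instability at $k$ is an open condition in $C^2$.

We shall insert thinner and thinner jets into the profile. Small-scale unstable perturbations of shear flows are a familiar tool, see e.g. \cite{KO,LL}.

\begin{prop}\label{Prop.shear}
Every $C^\infty$-neighbourhood of the constant $1$ contains a positive periodic function which is unstable at infinitely many $k$. In particular, $n(U)=\infty$ for this function.
\end{prop}

\begin{proof}
\emph{Step 1. A model jet.} For a bounded real function $V$ and $\Im z>0$, solve
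$$
F'=(V-z)^{-2}G,\qquad G'=(V-z)^2F,\qquad F(0)=1,\quad G(0)=0,
$$
and put $d_V(z):=G(2)+z^2F(2)$. This function is holomorphic in $z$. For $V=-\mathbf 1_{[-1,1]}$ we find
$$
d_V(z)=e\big((1+z)^2\sinh1+z^2\cosh1\big),
$$
which vanishes at $z=i\varsigma/(1-i\varsigma)$, where $\varsigma=\sqrt{\tanh1}$. This point lies in the quadrant $\Re z<0<\Im z$.

If uniformly bounded functions $V$ converge in $L^1$, then $d_V$ converge locally uniformly. By the Hurwitz theorem we can therefore fix a smooth even function $V$ and a closed disc $O$ in this quadrant with the following properties:
\begin{itemize}
\item $-1\le V\le0$, $V=-1$ on $[-1,1]$, and $\operatorname{supp}V\subset(-2,2)$;
\item $V''\ge0$ on the set $\{V\le-1/2\}$;
\item $d_V$ has a zero inside $O$ and no zeros on $\partial O$.
\end{itemize}
The function $\psi=(V-z)F$ satisfies $(V-z)(\psi''-\psi)=V''\psi$ and $\psi'(0)=0$, and $d_V(z)=-z(\psi'(2)+\psi(2))$.

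\emph{Step 2. Inserting the jet.} Let $\mathcal U$ be the class of smooth even $2\pi$-periodic functions $U$ such that, for some $0<h<\pi$ and $\eta>0$,
$$
U=m:=\min U\ \text{ on }[-h,h],\qquad U''\ge0\ \text{ on }\{U\le m+\eta\}.
$$
For $U\in\mathcal U$, an integer $k>2/h$ and $\eb>0$, put $\tilde U(y)=U(y)+\eb V(ky)$ for $|y|\le\pi$. Then $\tilde U\in\mathcal U$. We claim that, if $k$ is large enough, $\tilde U$ is unstable at $k$ for \emph{every} $\eb>0$.

Let $c=m+\eb z$ with $z\in O$. Since $\Re c<m$, we have $\Re\frac{U''}{U-c}\ge-\|U''\|_{L^\infty}/\eta$. Let $\chi$ solve \eqref{3.ray} for $U$ with $\chi(\pi)=1$ and $\chi'(\pi)=0$. If $k^2>\|U''\|_{L^\infty}/\eta$, then
$$
-\Re\big(\chi'(h)\overline{\chi(h)}\big)=\int_h^\pi\Big(|\chi'|^2+\Big(k^2+\Re\frac{U''}{U-c}\Big)|\chi|^2\Big)dy>0.
$$
Consequently, on $[0,h]$ the function $\chi$ is a non-zero multiple of $e^{-k(y-h)}+r(z)e^{k(y-h)}$, where $r$ is holomorphic and $|r|<1$.

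The Rayleigh equation for $\tilde U$ is solved by $\psi(ky)$ on $[0,2/k]$ and by $\chi$ on $[2/k,\pi]$. These solutions match at $y=2/k$, up to a constant factor, if
$$
\psi'(2)+\psi(2)+r(z)e^{4-2kh}\big(\psi'(2)-\psi(2)\big)=0.
$$
By the Rouch\'e theorem this equation has a root in $O$ for all $k$ above a bound independent of $\eb$. The resulting solution has zero derivative at $0$ and $\pi$, so it extends to an even periodic solution. This proves the claim.

\emph{Step 3. Iteration.} Start from $U_0=1\in\mathcal U$ and apply Step 2 repeatedly, with $k_1<k_2<\dots$. Once $k_j$ is chosen, $\eb_j$ may be taken as small as we wish. We take these numbers so small that $U_j$ converges in $C^\infty$ to a positive function $U$ in the given neighbourhood, and that, for every $j$, the function $U$ lies in a $C^2$-ball around $U_j$ consisting of profiles unstable at $k_j$.
\end{proof}

\section{A lower bound for a Lyapunov exponent}\label{s4}

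Let $\mathcal H$ be a separable Hilbert space, complexified when necessary. Let $\mathcal D\ge0$ be a self-adjoint operator with compact resolvent, and let $\mathcal B$ and $\mathcal L$ be bounded operators. Assume that, for a unit vector $\mathbf e$ in the domain of $\mathcal D$ and some $c>0$,
\begin{equation}\label{4.L}
\mathcal L\mathbf e=\mathcal L^*\mathbf e=0,\qquad \Re(\mathcal Ly,y)\le-c\|y\|^2\quad\text{for }y\perp\mathbf e.
\end{equation}
Denote by $\M_\ka(t,s)$ the solution operator of
\begin{equation}\label{4.eq}
w'+(\mathcal D+\mathcal B)w=\ka R(t)\mathcal Lw,
\end{equation}
and define its top Lyapunov exponent by
$$
\ell(\ka):=\inf_{N\in\mathbb N}\frac1N\EE\ln\|\M_\ka(N,0)\|.
$$
When $\EE R=\infty$, the right-hand side of \eqref{4.eq} contracts $\mathbf e^\perp$ at an infinite mean rate, while $\mathcal D+\mathcal B$ moves $\mathbf e$ towards $\mathbf e^\perp$. The next proposition shows that this almost never results in superexponential decay.

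\begin{prop}\label{Prop.key}
Under assumptions \eqref{0.Gamma} and \eqref{4.L}, we have $\ell(\ka)>-\infty$ for all $\ka>0$ outside a set of Hausdorff dimension zero.
\end{prop}

\begin{proof}
Let $Q$ be the orthogonal projector onto $\mathbf e^\perp$. The operator $\mathcal D-Q\mathcal DQ$ is bounded, so after changing $\mathcal B$ we may assume that $\mathcal D\mathbf e=0$. Put $\mu=1+\|\mathcal B\|$. Let $\Sigma\subset\mathbb C$ be an open sector around the positive axis, so narrow that
$$
\Re(\ka\mathcal Ly,y)\le-\tfrac c2|\ka|\|y\|^2,\qquad \ka\in\Sigma,\quad y\perp\mathbf e.
$$
The operator $\M_\ka(t,s)$ is holomorphic in $\ka$, and $\|\M_\ka(t,s)\|\le e^{\mu(t-s)}$ on $\Sigma$. By the Fatou and Fubini theorems, each function $N^{-1}\EE\ln\|\M_\ka(N,0)\|$ is subharmonic in $\Sigma$ or identically $-\infty$. By subadditivity, these functions decrease to $\ell$ along $N=2^i$. Hence $\ell$ is also subharmonic or identically $-\infty$. In the first case the set $\{\ell=-\infty\}$ is polar, so it has Hausdorff dimension zero, see \cite[Chapter 3]{Ran}. It remains to exclude the second case.

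\emph{Step 1. Invariant cones.} Put $K=20\mu/c$. In this step we replace $R(t)$ by a continuous function $r(t)$ and assume that $\ka\in\Sigma$ and $|\ka|r(t)\ge K$ for all $t$. Write $w=z\mathbf e+y$ with $y\perp\mathbf e$. Then
$$
\frac12\frac d{dt}|z|^2\ge-\mu\|w\|^2,\qquad \frac12\frac d{dt}\|y\|^2\le\mu\|w\|^2-10\mu\|y\|^2.
$$
For $m=1$ and $m=4$ it follows that
$$
\frac d{dt}\big(|z|^2-m\|y\|^2\big)\ge-10\mu\big(|z|^2-m\|y\|^2\big).
$$
So the cones $\|y\|<|z|$ and $\|y\|<|z|/2$ are forward invariant. From now on, let $z(t)$ refer to the solution with $w(0)=\mathbf e$. This solution stays in the smaller cone, and $|z(t)|\ge e^{-5\mu t}$.

Fix $0\le s\le t$. The linear functional $\phi(w)=(\M_\ka(t,s)w,\mathbf e)$ does not vanish at $\mathbf e+y$ if $y\perp\mathbf e$ and $\|y\|<1$. Hence $|\phi(y)|\le|\phi(\mathbf e)|\|y\|$ on $\mathbf e^\perp$. This gives $|z(t)|\ge\frac12|\phi(\mathbf e)||z(s)|$. By the invariance of the larger cone, it also gives $\|\M_\ka(t,s)(\mathbf e+y)\|\le2\sqrt2|\phi(\mathbf e)|$ for $\|y\|<1$. Thus, with an absolute constant,
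\begin{equation}\label{4.cone}
\|\M_\ka(t,s)\|\le C|z(t)|/|z(s)|,\qquad 0\le s\le t.
\end{equation}

\emph{Step 2. Comparison with harmonic functions.} Fix $\omega$ and $N$, and put $F(\ka)=\ln\|\M_\ka(N,0)\|$ for the original equation. For $j\ge0$ let
$$
R_j(t)=\max\{R(t),2^{-j}\},\qquad G_j=\{\ka\in\Sigma:\ 2^jK<|\ka|<2^{j+3}K\}.
$$
Step 1 applies to $r=R_j$ and $\ka\in G_j$. Denote the corresponding function $\ln|z(N)|$ by $h_j(\ka)$. It is harmonic in $G_j$, and $h_j\ge-5\mu N$.

Let $n_j$ be the number of intervals $[i,i+1]\subset[0,N]$, $i\in\mathbb Z$, on which $\min R<2^{-j}$. For $\ka\in G_j$, the generators with the coefficients $R$, $R_j$ and $R_{j+1}$ coincide outside these intervals. On them, the generators differ by operators of norm at most $8K\|\mathcal L\|$. We apply the Duhamel formula and the Gronwall inequality, using \eqref{4.cone} first for $R_j$ and then for $R_{j+1}$. This gives
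\begin{equation}\label{4.comp}
F\le h_j+C_0(1+n_j)\ \text{ on }G_j,\qquad h_j\le h_{j+1}+C_0(1+n_j)\ \text{ on }G_j\cap G_{j+1}.
\end{equation}
Here and in the rest of the proof the constants do not depend on $j$, $N$ or $\omega$.

\emph{Step 3. Descent from large amplitudes.} By \eqref{4.comp}, the function
$$
f_j:=h_j+C_0(1+n_j)-F
$$
is non-negative and superharmonic in $G_j$, and $f_j\le f_{j+1}+2C_0(1+n_j)$ on $G_j\cap G_{j+1}$. Let $O_0$ be a closed disc centred at $3K$ such that $O_0$ and $2O_0$ lie in $G_0$. Put $O_j=2^jO_0$, and let $m_j$ be the mean value of $f_j$ over $O_j$.

By the weak Harnack inequality, the mean of a non-negative superharmonic function in $G_j$ over $O_j$ is at most a constant times its mean over $O_{j+1}$. By scaling, this constant is independent of $j$. Hence, for some $C_1\ge1$,
$$
m_j\le C_1(m_{j+1}+1+n_j).
$$
Let $J$ be the first index with $n_J=0$. Then $R_J=R$ on $[0,N]$, so $F\ge h_J$ and $m_J\le C_0$. Since $n_j\ge1$ for $j<J$, iteration gives
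$$
m_0\le C\Big(1+\sum_{j\ge0}C_1^jn_j\Big).
$$
On $[0,1]$ we have $R(t)\ge e^{-2\Gamma^*}$. Thus $\EE n_j\le N\,\PP(e^{2\Gamma^*}>2^j)$, and \eqref{0.Gamma} implies $\EE m_0\le CN$. Finally, $F\ge-5\mu N-f_0$ on $O_0$. So the mean of $N^{-1}\EE F$ over $O_0$ is bounded below uniformly in $N$. By monotone convergence, $\ell\not\equiv-\infty$.
\end{proof}

We shall use this in the following form. The proof is a standard argument with record times, in the spirit of Pliss \cite{Pl}.

\begin{cor}\label{Cor.back}
Let $\ka>0$ and $\ell(\ka)>-\infty$. Then almost surely \eqref{4.eq} has a solution on $(-\infty,0]$ such that $\|w(0)\|=1$ and $\|w(t)\|\le e^{C_\omega(1+|t|)}$.
\end{cor}

\begin{proof}
Consider the cocycle $\widehat\M(t,s)=e^{(1-\ell(\ka))(t-s)}\M_\ka(t,s)$. It satisfies $\EE\ln\|\widehat\M(N,0)\|\ge N$ and $\|\widehat\M(t,s)\|\le e^{C(t-s)}$. Let $\Omega_m$ be the event that some trajectory of $\widehat\M$ on $[-m,0]$ satisfies $\|w(-i)\|<\|w(0)\|$ for $i=1,\dots,m$. These events decrease with $m$.

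Take a trajectory on $[0,N]$ which realizes the norm of $\widehat\M(N,0)$ up to the factor $e$. The running maximum of $\ln\|w(i)\|$, $i=0,\dots,N$, increases by at most $C$ at each step. So it increases at least $(\ln\|\widehat\M(N,0)\|-1)/C$ times. If it increases at a time $i\ge m$, then $\theta_i\omega\in\Omega_m$. Taking expectations, we get $N\PP(\Omega_m)\ge(N-1)/C-m$ for all $N$. Hence $\Omega_\infty=\bigcap_m\Omega_m$ has probability at least $1/C$.

The operators $\widehat\M(t,s)$ are compact for $t>s$. For $\omega\in\Omega_\infty$, a diagonal argument therefore gives a bounded trajectory on $(-\infty,0]$ with $\|w(0)\|=1$. By ergodicity, for almost every $\omega$ there is $t>0$ with $\theta_t\omega\in\Omega_\infty$. The corresponding trajectory does not vanish at time $t$, so it does not vanish at time $0$. It remains to normalize it and remove the exponential factor.
\end{proof}

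\section{Infinite-dimensionality of the random attractor}\label{s5}

In this section the assumptions of Theorem \ref{Th.euler} are in force. We work in $X=H\cap H^1$ with the norm $\|v\|_X^2=\|\curl v\|_{L^2}^2+|\langle v\rangle|^2$, where $\langle v\rangle$ is the mean value. We have
\begin{equation}\label{5.L}
\curl Lv=-U\partial_1\curl v+U''v_2,\qquad \langle Lv\rangle=0,\qquad (Lv,v)_X=(U''v_2,\curl v)_{L^2}.
\end{equation}
Let $M(t,s)$ be the solution operator of $\Dt v+\nu Dv=\ka R(t)Lv$ in $X$.

\subsection{An adapted inner product}
Split $X=X_0\oplus X_1$, where $X_0$ contains the Fourier modes in $x_1$ with $|k|\le k_0$ and $X_1$ contains the others. Both spaces are invariant under $L$ and $D$. On $X_0$, the first formula in \eqref{5.L} represents $L$ as the sum of a bounded skew-adjoint operator $L_0$ and a compact operator $L_1$. So the spectrum of $L$ in the right half-plane consists of isolated eigenvalues of finite multiplicity.

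The operators $L_1$ and $L_1^*$ gain one derivative, and $(\lambda-L_0)^{-1}$ preserves Sobolev regularity on $X_0$ if $\Re\lambda\ne0$. Hence the generalized eigenvectors of $L$ and $L^*$ for these eigenvalues are smooth.

Fix $\beta>0$ which is not the real part of any eigenvalue, and take $k_0>2\|U''\|_{L^\infty}/\beta$. By \eqref{5.L}, $(Lv,v)_X\le\frac\beta2\|v\|^2_X$ on $X_1$. Choose $\beta/2<\beta_-<\beta<\beta_+$ such that $L|_{X_0}$ has no spectrum in the strip $\beta_-\le\Re\lambda\le\beta_+$. Let $X_0=E_+\oplus E_-$ be the corresponding real spectral decomposition, with projectors $\pi_\pm$. Put
$$
n=\dim E_+,\qquad \tau=\operatorname{tr}L|_{E_+}.
$$
Then $n$ is the number of eigenvalues with $\Re\lambda>\beta$, and $n\to n(U)$ as $\beta\to0$. We assume that $n\ge1$.

\begin{lemma}\label{Lem.norm}
There is an equivalent inner product $[\cdot,\cdot]$ on $X_0$ in which $E_+\perp E_-$,
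$$
[Lv,v]\ge\beta_+[v,v]\ \text{ on }E_+,\qquad [Lv,v]\le\beta_-[v,v]\ \text{ on }E_-,
$$
and $D$ is the sum of a bounded operator and a non-negative self-adjoint operator $D_0$ with the same domain as $\Delta$.
\end{lemma}

\begin{proof}
On the finite-dimensional space $E_+$ a suitable Euclidean norm $|\cdot|_+$ exists by linear algebra. On the Hilbert space $E_-$ put $A=L|_{E_-}-\beta_-$. This bounded operator has spectrum in the open left half-plane, and $A+A^*=-2\beta_-+\mathcal K$ with $\mathcal K$ compact. The operator $Y=\int_0^\infty e^{tA^*}|\mathcal K|e^{tA}\,dt$ is compact and non-negative, and
$$
(1+Y)A+A^*(1+Y)=-2\beta_-+\mathcal K-|\mathcal K|\le-2\beta_-.
$$
We approximate the form $(Yv,v)_X$, uniformly on the unit ball of $E_-$, by a finite sum $\sum_i(v,e_i)_X^2$ with smooth $e_i\in X_0$. Since $A$ is bounded, the left-hand side above stays non-positive if the approximation is close enough. Therefore
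$$
[v,v]:=|\pi_+v|_+^2+\|\pi_-v\|_X^2+\sum_i(\pi_-v,e_i)_X^2
$$
has the required properties with respect to $L$.

Write $[v,v]=(Pv,v)_X$. The ranges of $\pi_+$ and $\pi_+^*$ consist of smooth fields, so $P-1$ is a self-adjoint finite rank operator with smooth range. Thus $(P-1)\Delta$ extends to a bounded operator. The operator $D_0=-P^{-1}\Delta$ is self-adjoint and non-negative for $[\cdot,\cdot]$, and $D-D_0=\Pi\rho-P^{-1}(P-1)\Delta$ is bounded.
\end{proof}

We extend this inner product to $X$ by keeping the old one on $X_1$ and declaring $X_0\perp X_1$. In the rest of the section, $\|\cdot\|$, adjoints and orthogonality refer to it.

\subsection{A dichotomy for the linearized equation}

\begin{prop}\label{Prop.dich}
For all $\ka>0$ outside a set of Hausdorff dimension zero, almost surely there are $n$-dimensional spaces $E(t)\subset X$, $t\le0$, such that $M(t,s)E(s)=E(t)$ and, for $s\le t\le0$,
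\begin{equation}\label{5.dich}
\begin{aligned}
\|Q(t)M(t,s)\|&\le e^{\beta_-S(t,s)+C_\omega(1+|s|)},\\
\|(M(t,s)|_{E(s)})^{-1}\|&\le e^{-\beta_+S(t,s)+C_\omega(1+|s|)}.
\end{aligned}
\end{equation}
Here $Q(t)$ is the orthogonal projector onto $E(t)^\perp$.
\end{prop}

\begin{proof}
The spaces $E(t)$ will lie in $X_0$. On $X_1$ the first bound follows from the energy estimate, so we restrict $M$ to $X_0$.

\emph{Step 1. Upper bounds for volumes.} For an operator $A$ in $X_0$, let $A^{(j)}$ be the operator in the exterior power $\wedge^jX_0$ which acts by the Leibniz rule. Then $\wedge^jM(t,s)$ is the solution operator of
$$
\Xi'+\nu D^{(j)}\Xi=\ka R(t)L^{(j)}\Xi.
$$
The operator $D^{(j)}$ is a bounded perturbation of $D_0^{(j)}$, which is self-adjoint, non-negative and has compact resolvent. The symmetric part of $L$ preserves $E_\pm$. On $E_+$ its $n$ eigenvalues are at least $\beta_+$ and have the sum $\tau$. On $E_-$ it is at most $\beta_-$. The energy estimate therefore gives
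\begin{equation}\label{5.vol}
\|\wedge^jM(t,s)\|\le e^{\tau_jS(t,s)+C(t-s)},\qquad j=n-1,\ n,\ n+1,
\end{equation}
where $\tau_{n-1}=\tau-\beta_+$, $\tau_n=\tau$ and $\tau_{n+1}=\tau+\beta_-$.

\emph{Step 2. An $n$-vector of maximal growth.} Let $\mathbf e$ be a unit vector spanning $\wedge^nE_+$. It belongs to the domain of $D_0^{(n)}$, because $E_+$ consists of smooth fields. The operator $\mathcal L=L^{(n)}-\tau$ satisfies \eqref{4.L} with $c=\beta_+-\beta_-$. So the results of Section \ref{s4} apply to $\M_\ka(t,s)=e^{-\tau S(t,s)}\wedge^nM(t,s)$. For $\ka$ outside a set of Hausdorff dimension zero we obtain, almost surely, a trajectory $\Xi(t)$, $t\le0$, of $\wedge^nM$ such that $\|\Xi(0)\|=1$ and
\begin{equation}\label{5.Xi}
e^{-\tau S(0,t)-C|t|}\le\|\Xi(t)\|\le e^{-\tau S(0,t)+C_\omega(1+|t|)}.
\end{equation}
The upper bound is Corollary \ref{Cor.back}, and the lower bound follows from \eqref{5.vol}.

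\emph{Step 3. This $n$-vector is decomposable.} For $\Theta\in\wedge^{n-1}X_0$ define $\iota_\Theta\Xi\in X_0$ by $[\iota_\Theta\Xi,x]=[\Xi,\Theta\wedge x]$. Then $\|\iota_\Theta\Xi\|\le\|\Theta\|\|\Xi\|$. Fix $t$ and put $\Theta_s=(\wedge^{n-1}M(t,s))^*\Theta$. We have $\iota_\Theta\Xi(t)=M(t,s)\iota_{\Theta_s}\Xi(s)$, and hence
$$
(\iota_\Theta\Xi(t))\wedge\Xi(t)=\wedge^{n+1}M(t,s)\big((\iota_{\Theta_s}\Xi(s))\wedge\Xi(s)\big).
$$
By \eqref{5.vol} and \eqref{5.Xi}, the norm of the right-hand side is at most
$$
\|\Theta\|\exp\big(-(\beta_+-\beta_-)S(t,s)+C_\omega(1+|s|)\big).
$$
By \eqref{1.super}, this tends to zero as $s\to-\infty$. So all the vectors $\iota_\Theta\Xi(t)$ belong to
$$
E(t):=\{x\in X_0:\ x\wedge\Xi(t)=0\},
$$
which implies $\Xi(t)\in\wedge^nE(t)$. A non-zero $n$-vector is annihilated in this way by at most $n$ linearly independent vectors. Thus $\dim E(t)=n$ and $\Xi(t)$ spans $\wedge^nE(t)$. In particular, $M(t,s)E(s)=E(t)$.

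\emph{Step 4. The estimates.} For $x\in X_0$,
$$
\|Q(t)M(t,s)x\|=\frac{\|(M(t,s)x)\wedge\Xi(t)\|}{\|\Xi(t)\|}\le\|\wedge^{n+1}M(t,s)\|\frac{\|\Xi(s)\|}{\|\Xi(t)\|}\|x\|.
$$
The product of the singular values of $M(t,s)|_{E(s)}$ equals $\|\Xi(t)\|/\|\Xi(s)\|$. Therefore
$$
\|(M(t,s)|_{E(s)})^{-1}\|\le\|\wedge^{n-1}M(t,s)\|\frac{\|\Xi(s)\|}{\|\Xi(t)\|}.
$$
Substituting \eqref{5.vol} and \eqref{5.Xi}, we obtain \eqref{5.dich}.
\end{proof}

\subsection{The unstable manifold}
After a change of time, \eqref{5.dich} becomes an exponential dichotomy with subexponential constants. We can then use the Lyapunov--Perron method.

\begin{proof}[Proof of Theorem \ref{Th.euler}]
Fix $\ka$ and $\omega$ for which Proposition \ref{Prop.dich} and \eqref{1.super} hold. The constants below may depend on them. Define $0=t_0>t_1>\dots$ by
$$
|t_i|+S(0,t_i)=i.
$$
Then $t_i\to-\infty$, and $|t_i|=o(i)$ by \eqref{1.super}. For $j\ge i$ put $M_{ij}=M(t_i,t_j)$ and $Q_i=Q(t_i)$, and let $M_{ij}^{-1}$ be the inverse of $M_{ij}|_{E(t_j)}$. Since $j-i-|t_j|\le S(t_i,t_j)\le j-i$, estimates \eqref{5.dich} give, for every $\eb>0$,
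\begin{equation}\label{5.disc}
\|Q_iM_{ij}\|\le C_\eb e^{\beta_-(j-i)+\eb j},\qquad \|M_{ij}^{-1}\|\le C_\eb e^{-\beta_+(j-i)+\eb j}.
\end{equation}

\emph{Step 1. The discrete system.} On $I_i=[t_{i+1},t_i]$ we have $\int_{I_i}(1+\ka R)\,dt=1$. Let $Z_i=C(I_i;X)\cap L^2(I_i;H^2)$. By the last formula in \eqref{5.L}, solutions of $\Dt v+\nu Dv=\ka RLv+h$ satisfy
$$
\|v\|_{Z_i}\le C\big(\|v(t_{i+1})\|+\|h\|_{L^2(I_i;L^2)}\big),
$$
with $C$ independent of $i$. Since $H^2\subset L^\infty$, we also have $\|B(v,v')\|_{L^2(I_i;L^2)}\le C\|v\|_{Z_i}\|v'\|_{Z_i}$. Put $K_i=1+\max_{I_i}e^{-\Gamma}$. Then $K_i=e^{o(i)}$, because $|\Gamma(t)|\le C(1+|t|)$.

By the contraction principle, there is $c>0$ such that for $\|v(t_{i+1})\|\le c/K_i$ the solution of \eqref{1.pert} satisfies $\|v\|_{Z_i}\le C\|v(t_{i+1})\|$. Moreover, the values $v_i=v(t_i)$ are related by
\begin{equation}\label{5.step}
v_i=M_{i,i+1}v_{i+1}+\mathcal N_i(v_{i+1}),
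\end{equation}
where $\|M_{i,i+1}\|\le C$, $\mathcal N_i(0)=0$ and, on the ball of radius $c/K_i$,
$$
\|\mathcal N_i(v)-\mathcal N_i(v')\|\le CK_i(\|v\|+\|v'\|)\|v-v'\|.
$$

\emph{Step 2. The linear problem.} Let $Y_\alpha$ be the space of sequences $(v_i)_{i\ge0}$ in $X$ with the norm $\sup_ie^{\alpha i}\|v_i\|$. For $h\in Y_{3\beta/2}$ define
$$
y_i=\sum_{j\ge i}Q_iM_{ij}h_j,\qquad x_j=-\sum_{0\le i<j}M_{ij}^{-1}(1-Q_i)(M_{i,i+1}y_{i+1}+h_i).
$$
We use \eqref{5.disc} with $\eb<\min\{\beta/4,\beta_+-\beta\}$. It shows first that $y\in Y_{3\beta/2-\eb}$ and then that $x\in Y_\beta$. So $\mathcal Gh:=x+y$ defines a bounded operator from $Y_{3\beta/2}$ to $Y_\beta$. Since $Q_iM_{i,i+1}Q_{i+1}=Q_iM_{i,i+1}$, the sequence $v=\mathcal Gh$ satisfies
$$
v_i=M_{i,i+1}v_{i+1}+h_i,\qquad (1-Q_0)v_0=0.
$$

\emph{Step 3. The fixed point.} The sequence $K_ie^{-\beta i/2}$ is bounded. Hence, for small $\eta$, the map $\mathcal N(v)=(\mathcal N_i(v_{i+1}))_{i\ge0}$ is defined on the $\eta$-ball of $Y_\beta$, takes values in $Y_{3\beta/2}$, and has the Lipschitz constant $O(\eta)$. For every $\xi$ in a small closed ball of $E(0)$, the equation
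$$
v=(M_{0i}^{-1}\xi)_{i\ge0}+\mathcal G\mathcal N(v)
$$
therefore has a unique small solution, which depends continuously on $\xi$. This solution satisfies \eqref{5.step} and $(1-Q_0)v_0=\xi$.

We have obtained a solution of \eqref{1.pert} on $(-\infty,0]$ such that $e^{-\Gamma(t)}\|v(t)\|\le CK_ie^{-\beta i}$ on $I_i$. The right-hand side tends to zero, so $\ka R(\omega)\U+v_0\in\A(\omega)$ by \eqref{1.crit}. The map $\xi\mapsto\ka R(\omega)\U+v_0$ is continuous and injective. It thus embeds a closed $n$-dimensional ball into $\A(\omega)\subset H$.

Finally, let $\beta$ run through a sequence tending to zero. The union of the countably many exceptional sets of amplitudes still has Hausdorff dimension zero, and the theorem follows.
\end{proof}

The second part of Theorem \ref{Th.main} is Theorem \ref{Th.euler} applied to the profile of Proposition \ref{Prop.shear}.

\section{The wave equation with sign changing damping}\label{s6}

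We now prove Theorem \ref{Th.wave}. Put $\vartheta=p/(4-p)$ and $\xi_u=(u,\Dt u)$, and give $\mathcal E=H^1_0\times L^2$ the norm $\|\xi_u\|_{\mathcal E}^2=\|\nabla u\|_{L^2}^2+\|\Dt u\|^2_{L^2}$. As in \cite{CLSZ}, solutions are understood to belong to $L^4_{loc}(L^{12})$. We use two known results.

The first is the dissipative estimate of \cite[Sections 3 and 6]{CLSZ}. For every small $\eb>0$, all points of the attractor $\A(\omega)$ satisfy
\begin{equation}\label{6.dis}
\|\xi_u\|^2_{\mathcal E}+\|u\|_{L^{p+2}}^{p+2}\le C_\eb(1+R_\eb),\qquad
R_\eb:=\int_{-\infty}^0e^{\eb|s|-\int_s^0(\gamma_+-c_p\gamma_-)\,dl}\,ds,
\end{equation}
where $\gamma_\pm=\max\{\pm\gamma,0\}$. The second is the Strichartz estimate of \cite{BSS} for the Dirichlet problem. On intervals $I$ of length at most one,
\begin{equation}\label{6.str}
\|u\|_{L^4(I;L^{12})}\le C\big(\|\xi_u(\inf I)\|_{\mathcal E}+\|\Dt^2u-\Delta u\|_{L^1(I;L^2)}\big).
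\end{equation}

\begin{lemma}\label{Lem.lip}
Let $u_1,u_2$ be solutions of \eqref{0.wave} such that $\|\xi_{u_i}\|_{\mathcal E}^2+\|u_i\|_{L^{p+2}}^{p+2}\le A^2$ on $[0,T]$, where $A\ge1$, and let $w=u_1-u_2$. Then $\|u_i\|_{L^4(0,T;L^{12})}\le C_TA^{1+\vartheta/2}$ and
$$
\|\xi_w(t)\|_{\mathcal E}\le\exp(C_TA^{2\vartheta})\|\xi_w(0)\|_{\mathcal E},\qquad 0\le t\le T.
$$
\end{lemma}

\begin{proof}
Let $\tau=\eta A^{-2\vartheta}$ with a small constant $\eta>0$, so that $\tau^{2-p/2}A^p=\eta^{2-p/2}$. Let $I\subset[0,T]$ be an interval of length at most $\tau$, let $u$ be $u_1$ or $u_2$, and put $Y=\|u\|_{L^4(I;L^{12})}$.

If $p\le2$, interpolation between $L^{p+2}$ and $L^6$ gives $\|u\|_{L^{2p+2}}^{p+1}\le CA^{1+2\vartheta}$. If $p>2$, we use instead $\|u\|_{L^{2p+2}}^{p+1}\le\|u\|_{L^6}^{5-p}\|u\|_{L^{12}}^{2p-4}$. In these two cases \eqref{6.str} yields respectively
$$
Y\le CA\qquad\text{and}\qquad Y\le CA+C\eta^{2-p/2}A(Y/A)^{2p-4}.
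$$
For small $\eta$, a continuity argument gives $Y\le CA$ in the second case as well. Summing over the intervals proves the first assertion.

Let $\frac1r=\frac12-\frac p{12}$, so that $2<r<6$. The function $h=f(u_2)-f(u_1)$ satisfies
\begin{equation}\label{6.h}
\|h\|_{L^2}\le C\big(1+\|u_1\|_{L^{12}}^p+\|u_2\|_{L^{12}}^p\big)\|w\|_{L^r}.
\end{equation}
Put $Z^2=\|\xi_w\|_{\mathcal E}^2+\tau^{-2}\|w\|_{L^2}^2$. Then
$$
\|w\|_{L^r}\le C\|\nabla w\|_{L^2}^{p/4}\|w\|_{L^2}^{1-p/4}\le C\tau^{1-p/4}Z.
$$
Together with \eqref{6.h} and the H\"older inequality in time, this gives
$$
\|h\|_{L^1(I;L^2)}\le C\tau^{2-p/2}A^p\sup_IZ=C\eta^{2-p/2}\sup_IZ.
$$
The energy estimate for $\Dt^2w+\gamma\Dt w-\Delta w=h$ reads $Z'\le(b+\tau^{-1})Z+\|h\|_{L^2}$. So $\sup_IZ\le CZ(\inf I)$ if $\eta$ is small. Iterating over at most $1+T/\tau$ intervals and using $Z(0)\le C\tau^{-1}\|\xi_w(0)\|_{\mathcal E}$, we obtain the second assertion.
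\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.wave}]
The variable $R_\eb$ is bounded by $C\sum_{n\ge0}e^{\eb n}\chi_1\cdots\chi_n$. Here the $\chi_i$ are independent and equal $e^{-a}$ or $e^{c_pb}$ with probabilities $q$ and $1-q$. Since $\vartheta<s_*$, the strict convexity of the left-hand side of \eqref{0.cramer} gives $\EE\chi_i^\vartheta<1$. Hence $\EE R_\eb^\vartheta<\infty$ for small $\eb$. This follows from the Minkowski inequality if $\vartheta\ge1$, and from the subadditivity of $x\mapsto x^\vartheta$ otherwise.

Fix $T>0$ such that $\theta_T$ is ergodic. By \eqref{6.dis} and the boundedness of $\gamma$, Lemma \ref{Lem.lip} applies to trajectories on the attractor with $A^2=C(1+R_\eb)$. Thus the time $T$ map has a Lipschitz constant $e^\Lambda$ on $\A(\omega)$ with $\Lambda=C(1+R_\eb)^\vartheta\in L^1(\Omega)$.

With $w$ and $h$ as above, the function $v=e^{\Gamma/2}w$ solves
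$$
\Dt^2v-\Delta v=\big(\tfrac14\gamma^2+\tfrac12\gamma'\big)v+e^{\Gamma/2}h,
$$
where $\gamma'$ is a finite sum of Dirac masses on $[0,T]$. The energy estimate for this equation, together with \eqref{6.h} and Lemma \ref{Lem.lip}, gives
$$
\|\xi_w(T)\|_{\mathcal E}\le e^{-\Gamma(T)/2}\|\xi_w(0)\|_{\mathcal E}+K(\omega)\|w\|_{C([0,T];L^r)}
$$
with a finite random variable $K$. Let $\Psi_\omega$ send the initial data to the trajectory $u|_{[0,T]}$, and put
$$
Z_1=C([0,T];H^1_0)\cap C^1([0,T];L^2),\qquad Z_0=C([0,T];L^r).
$$
The embedding $Z_1\subset Z_0$ is compact because $r<6$, and $\Psi_\omega$ is Lipschitz by Lemma \ref{Lem.lip}. Finally, $\delta=\Gamma(T)/2$ is bounded and has positive mean, since $aq>b(1-q)$. Lemma \ref{Lem.cover} now completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

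\bibitem{BSS} M. Blair, H. Smith and C. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1817--1829.

\bibitem{CLSZ} Q. Chang, D. Li, C. Sun and S. Zelik, \emph{Deterministic and random attractors for a wave equation with sign changing damping}, arXiv:1910.02430.

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Long-time behavior of second order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc. 195 (2008), no. 912.

\bibitem{CS} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. 50 (1983), 551--560.

\bibitem{CF} H. Crauel and F. Flandoli, \emph{Attractors for random dynamical systems}, Probab. Theory Related Fields 100 (1994), 365--393.

\bibitem{CF1} H. Crauel and F. Flandoli, \emph{Hausdorff dimension of invariant sets for random dynamical systems}, J. Dynam. Differential Equations 10 (1998), 449--474.

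\bibitem{Deb} A. Debussche, \emph{Hausdorff dimension of a random invariant set}, J. Math. Pures Appl. 77 (1998), 967--988.

\bibitem{HPRY} M. Hairer, S. Punshon-Smith, T. Rosati and J. Yi, \emph{Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes equations}, arXiv:2411.10419.

\bibitem{Her} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, \emph{Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations}, arXiv:2507.04645.

\bibitem{KO} A. Kumar and W. O\.za\'nski, \emph{A simple proof of linear instability of shear flows with application to vortex sheets}, arXiv:2311.00179.

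\bibitem{LR} J. Langa and J. Robinson, \emph{Fractal dimension of a random invariant set}, J. Math. Pures Appl. 85 (2006), 269--294.

\bibitem{LL} Y. C. Li and Z. Lin, \emph{A resolution of the Sommerfeld paradox}, arXiv:0904.4676.

\bibitem{Pl} V. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972), 268--282.

\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. 23 (1971), 115--122.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ShZ} A. Shirikyan and S. Zelik, \emph{Exponential attractors for random dynamical systems and applications}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013), 241--281.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Zel} S. Zelik, \emph{Attractors. Then and now}, arXiv:2208.12101.

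\end{thebibliography}
\end{document}
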